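# Counting non-split orders in matrix algebras over global function fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arenas-Carmona proved that a genus of Eichler orders in $M_2(K)$, for $K$ a global function field, has finitely many non-split classes exactly when its level is multiplicity free. We extend this to all orders in $M_n(K)$, for every $n$, and make it quantitative. We attach to each genus a sum $\delta$ of local defects, which vanishes exactly for hereditary orders. On a curve of positive genus, the number of indecomposable classes with at most $T$ independent global sections is asymptotic to $cT^{\min(n-1,\delta)}$ with $c>0$. On every curve, the split classes have density one if and only if the genus is hereditary.

## 1. Introduction

Let $X$ be a smooth, projective, geometrically connected curve of genus $g$ over $\mathbb F_q$, with function field $K$ and adele ring $\mathbb A$. Put $V=K^n$. Lattices and orders are sheaves on $X$ and have full rank, as in [A]. They are determined by their completions at the closed points $x$.

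Write $a\cdot R=aRa^{-1}$. A *genus* $\mathcal G$ is a $GL_n(\mathbb A)$-orbit of orders in $M_n(K)$, and a *class* is a $GL_n(K)$-orbit. A genus is *hereditary* if the completions of its orders are hereditary.

For a ring $A$, let $b(A)$ be the largest number of nonzero pairwise orthogonal idempotents in $A$. For an order $R$ on $X$, put
$$h(R)=\dim_{\mathbb F_q}H^0(R),\qquad b(R)=b(H^0(R)).$$
By the Krull–Schmidt theorem, every decomposition of $1\in H^0(R)$ into primitive orthogonal idempotents has $b(R)$ terms. We call $R$ *split* if $b(R)=n$, and *indecomposable* if $b(R)=1$. The *blocks* of $R$ are the orders $eRe\subset\operatorname{End}(eV)$, where $e\in H^0(R)$ is a primitive idempotent.

If $R=\bigcap_a\mathcal End(E^a)$ for finitely many lattices $E^a$ in $V$, then $b(R)$ is the largest number of summands in a simultaneous decomposition of the bundles $E^a$. In particular, $R$ is split exactly when they are simultaneously diagonalizable.

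### Known results

Arenas-Carmona [A] proved the following two statements, which also appear in Arenas-Carmona–Bravo [AB].

* **(F)** There are finitely many classes of non-split Eichler orders of level $D$ in $M_2(K)$ if and only if $D$ is multiplicity free.
* **(S)** On $\mathbb P^1$, all Eichler orders of level $D$ are split if and only if $D$ is a sum of at most two distinct rational points.

Bravo [B] counted the cusps of the classifying graphs of Eichler orders. In higher rank, Arenas-Carmona, Bravo and Saavedra [ABS] described the complex classifying *maximal* orders, and its split vertices.

Hereditary orders correspond to quasi-parabolic bundles. Indecomposable quasi-parabolic bundles of a fixed numerical type are finite in number, and the absolutely indecomposable ones have been counted by Schiffmann [S] and Dobrovolska–Ginzburg–Travkin [DGT]. Jakob–Yun [JY] treat reductive groups with parahoric level. For deeper level structures, Kashyap–Zveryk [KZ] describe automorphism groups and Hecke graphs in the deep Borel cusp.

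I know of no earlier extension of the criterion (F) to arbitrary orders or to higher rank, and no earlier determination of the growth rates below.

### New results

Define the *defect* of a local order, and of a genus, by
$$\delta(R_x)=n-\min_{\mathfrak b}\,b(R_x\cap\mathfrak b),\qquad \delta=\delta(\mathcal G)=\sum_x\delta(R_x).$$
Here $\mathfrak b$ runs over the conjugates of the upper triangular subalgebra of $M_n(K_x)$, and $R$ is any order in $\mathcal G$. Lemma 1 shows that $\delta(R_x)=0$ exactly when $R_x$ is hereditary, so the sum is finite. The points are not weighted by their degrees.

For $1\le s\le n$, let $N_s(T)$ be the number of classes in $\mathcal G$ with $b(R)\le s$ and $h(R)\le T$. Thus $N_1$ counts indecomposable classes, $N_{n-1}$ counts non-split classes, and $N_n$ counts all classes.

**Theorem A.** *Let $\mathcal G$ be any genus of orders in $M_n(K)$, and let $1\le s\le n$.*

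1. *The series $\sum t^{h(R)}$, taken over the classes with $b(R)\le s$, is a finite sum of terms*
$$\frac{t^a}{\prod_{r\in J}\bigl(1-t^{r(n-r)}\bigr)},\qquad J\subset\{1,\dots,n-1\}.$$
*Unless $N_s$ vanishes identically, there are an integer $\kappa\ge0$ and a rational number $c>0$ with*
$$N_s(T)=cT^\kappa+O(T^{\kappa-1}).$$
2. *We have $\kappa\le\min(n-1,\ s-1+\delta)$.*
3. *If $g\ge1$, or if $\delta\ge n-s$, then $N_s$ does not vanish identically and*
$$\kappa=\min(n-1,\ s-1+\delta).$$

**Theorem B.** *Let $n\ge2$. For every curve $X$ and every genus $\mathcal G$ of orders in $M_n(K)$, the following are equivalent.*

1. *$\mathcal G$ is hereditary.*
2. *The blocks of the orders in $\mathcal G$ fall into finitely many isomorphism classes.*
3. *The proportion of split classes among the classes with $h(R)\le T$ tends to $1$.*

*If $g\ge1$ or $n=2$, they are also equivalent to:*

4. *$\mathcal G$ has finitely many indecomposable classes.*

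An Eichler order is hereditary exactly when its level is multiplicity free. So (F) is the equivalence (1)⇔(4) in the special case of Eichler orders with $n=2$. We also obtain the general form of (S).

**Theorem C.** *Let $n\ge2$. Every order in $\mathcal G$ is split if and only if $X\cong\mathbb P^1$, the genus $\mathcal G$ is hereditary, and its orders are maximal outside a set of at most two rational points.*

Section 6 shows that every exponent $0,\dots,n-1$ occurs for $N_1$. It also shows that the extra hypotheses in A(3) and B(4) cannot be dropped. On $\mathbb P^1$ with $\delta<n-s$ we prove the asymptotic formula and the bound A(2), but we give no closed formula for $\kappa$.

Finiteness in the hereditary case and the "if" part of Theorem C are essentially known facts about parabolic bundles. The new content is Theorem A for arbitrary orders, together with the converse implications in Theorems B and C. Section 3 adapts the classical reduction theory of Harder and Harder–Narasimhan [H, HN]. The device of keeping only the large gaps of the canonical filtration is also classical; see [G].

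## 2. The local defect

In this section only, $R$ is an order in $\operatorname{End}(V_x)$ over the complete local ring $O=\mathcal O_x$, and $\pi$ is a uniformizer. We use the standard fact that $R$ is hereditary if and only if it is the stabilizer of a chain of lattices closed under homothety [R, §39]. Write $[k]=\{1,\dots,k\}$.

Let $F:0=W_0\subsetneq\dots\subsetneq W_k=V_x$ be a flag, of *length* $k$. Put $V_i=W_i/W_{i-1}$, and let $\mathfrak p$ be the algebra stabilizing $F$. Define
$$\operatorname{gr}_FR=\text{the image of }R\cap\mathfrak p\text{ in }\prod_i\operatorname{End}(V_i).$$
The map $R\cap\mathfrak p\to\operatorname{gr}_FR$ has nilpotent kernel, so systems of orthogonal idempotents lift along it.

For $I\subset[k]$, let $\varepsilon_I$ be the central idempotent that is $1$ on $V_i$ for $i\in I$ and $0$ on the other $V_i$. The sets $I$ with $\varepsilon_I\in\operatorname{gr}_FR$ form a Boolean algebra. Its atoms form a partition $\Pi(R,F)$ of $[k]$.

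For a partition $\Pi$ of $[n]$ with $|\Pi|$ parts, put $\rho(\Pi)=n-|\Pi|$. If $F$ is complete, then $b(R\cap\mathfrak p)=|\Pi(R,F)|$. Hence
$$\delta(R)=\max_{F\text{ complete}}\rho(\Pi(R,F)).$$

**Lemma 1.** *The following are equivalent:*

* *(a) $R$ is hereditary;*
* *(b) every subspace of $V_x$ is the image of an idempotent of $R$;*
* *(c) $\delta(R)=0$.*

*Proof.* (a)⇒(b). Given $W$, choose $a\in R$ with kernel $W$. The right ideal $aR$ is projective, so the kernel of the map $R\to aR$, $y\mapsto ay$, is $eR$ for an idempotent $e$. This kernel spans $\operatorname{Hom}(V_x,W)$ over $K_x$. Hence $eV_x=W$.

(b)⇒(c). Let $F$ be complete. An idempotent with image $W_i$ preserves $F$ and maps to $\varepsilon_{[i]}$. So all parts of $\Pi(R,F)$ are singletons.

(c)⇒(b). Given $W$ of dimension $r$, choose a complete flag with $W_r=W$. Lift $\varepsilon_{[r]}$ to an idempotent of $R\cap\mathfrak p$. The lift has rank $r$ and is invertible on $W$, so its image is $W$.

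(b) and (c)⇒(a). By (c), $R$ contains $n$ orthogonal idempotents of rank one. So in a suitable basis $v_1,\dots,v_n$ we have $R=(\pi^{m_{ij}}O)_{i,j}$ with $m_{ii}=0$.

We claim that $m_{ij}+m_{ji}\le1$ for all $i,j$. Otherwise, after renumbering and rescaling the basis, $m_{12}=0$ and $m_{21}\ge2$. Let $f\in R$ be an idempotent whose image is spanned by $w=v_1+\pi v_2$. Write $fv_1=\alpha w$ and $fv_2=\beta w$, so that $\alpha+\pi\beta=1$. The $(2,1)$ entry of $f$ gives $\alpha\in\pi O$, and the $(1,2)$ entry gives $\beta\in O$. This is a contradiction.

The $R$-stable lattices are the $\bigoplus_i\pi^{a_i}Ov_i$ with $a_i-a_j\le m_{ij}$. If two of them, with exponents $a$ and $a'$, were incomparable, we would have $a_i<a_i'$ and $a_j>a_j'$ for some $i,j$. Then
$$2\le(a_i'-a_j')+(a_j-a_i)\le m_{ij}+m_{ji},$$
contrary to the claim. So the stable lattices form a chain. A matrix preserving every $Rv_j$ has its $j$-th column in $Rv_j$ for all $j$, and therefore lies in $R$. Thus $R$ is the stabilizer of this chain. ∎

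The next lemma will let us combine the defects at different points without loss.

**Lemma 2.** *If $F$ is a complete flag and $\sigma\in S_n$, there is a complete flag $F'$ with $\Pi(R,F')=\sigma\Pi(R,F)$.*

*Proof.* Put $\Pi=\Pi(R,F)$. Without changing $\sigma\Pi$, we may assume that $\sigma$ is increasing on each part of $\Pi$.

Lift the $\varepsilon_I$, for $I\in\Pi$, to orthogonal idempotents $e_I\in R\cap\mathfrak p$ with sum $1$. For $j\in I$ choose $v_j\in e_IW_j\setminus W_{j-1}$. These vectors form a basis adapted to $F$, in which the $e_I$ are coordinate projections.

Let $F'$ be the flag of the reordered basis $v'_{\sigma(j)}=v_j$, with stabilizer $\mathfrak p'$. Then $e_I\in R\cap\mathfrak p'$, and $e_I$ maps to $\varepsilon_{\sigma I}$. Since $\sigma$ is increasing on $I$, we have $e_I\mathfrak p'e_I=e_I\mathfrak pe_I$.

Suppose $J\subset I$ and $y\in R\cap\mathfrak p'$ maps to $\varepsilon_{\sigma J}$. Then $e_Iye_I$ lies in $R\cap\mathfrak p$ and maps to $\varepsilon_J$ in $\operatorname{gr}_FR$. So $J$ is empty or equal to $I$. Thus the sets $\sigma I$ are the atoms for $F'$. ∎

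**Lemma 3.** *Let $\widetilde F$ be a complete flag refining $F$. For $I\subset[k]$, let $\widetilde I\subset[n]$ be the union of the integer intervals $(\dim W_{i-1},\dim W_i]$ with $i\in I$. Then $\varepsilon_I\in\operatorname{gr}_FR$ if and only if $\widetilde I$ is a union of parts of $\Pi(R,\widetilde F)$.*

*Proof.* A preimage of $\varepsilon_I$ acts by a scalar on each $V_i$. It therefore preserves $\widetilde F$, and it maps to $\varepsilon_{\widetilde I}$.

Conversely, lift $\varepsilon_{\widetilde I}$ to an idempotent of $R$ preserving $\widetilde F$. On $V_i$ it induces an idempotent that is unipotent if $i\in I$ and nilpotent otherwise. So it maps to $\varepsilon_I$. ∎

Write $\Pi\vee\Pi'$ for the finest common coarsening of two partitions.

**Lemma 4.** *For partitions $\Pi,\Pi'$ of $[n]$,*
$$\max_{\sigma\in S_n}\rho(\Pi\vee\sigma\Pi')=\min\bigl(n-1,\ \rho(\Pi)+\rho(\Pi')\bigr).$$

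*Proof.* Form the bipartite multigraph whose vertices are the parts of $\Pi$ and the parts of $\sigma\Pi'$. Each $j\in[n]$ is an edge, joining the two parts that contain it. The components correspond to the parts of $\Pi\vee\sigma\Pi'$. Their number is at least $\max(1,|\Pi|+|\Pi'|-n)$, with equality if the graph is connected or is a forest.

Choose $\sigma$ to minimize the number of components. Suppose an edge $j$ lies on a cycle, possibly of length two, and an edge $j'$ lies in another component. Replacing $\sigma$ by $(j\,j')\sigma$ exchanges the second endpoints of these two edges. The first component stays connected without $j$, and both old endpoints of $j'$ are now joined to it. So the two components merge, contradicting minimality. Hence the graph is connected or is a forest, and the formula follows. ∎

## 3. Decomposing a genus into cones

We return to orders on $X$. For a flag $F$ in $V$, define $\operatorname{gr}_FR$ as in §2. It is an order in $\prod_i\operatorname{End}(V_i)$, and its formation commutes with completion.

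We use three standard facts.

* For a lattice $\Lambda$ in a $K$-space $U$, we have $H^1(\Lambda)=U_{\mathbb A}/(U+\prod_x\Lambda_x)$.
* $X$ has a divisor of degree one. Fix an idele $\varpi$ with $\deg(\varpi\mathcal O_X)=1$.
* Up to isomorphism, $X$ has only finitely many vector bundles of given rank and degree whose Harder–Narasimhan slopes lie in a given bounded interval.

### A canonical flag

An *$R$-lattice* is a lattice $E$ in $V$ with $RE\subset E$. At almost every $x$ the order $R_x$ is maximal and has a single homothety class of stable lattices. At any $x$, the order $R_x$ contains some $\pi^cM_n(\mathcal O_x)$, so every stable lattice is homothetic to one between $\pi^c\mathcal O_x^n$ and $\mathcal O_x^n$.

Hence, up to twisting by divisors, there are finitely many $R$-lattices $E^1,\dots,E^\nu$. By adelic conjugation, a single effective divisor $D_0$ satisfies
$$\mathcal End(E)(-D_0)\subset R\subset\mathcal End(E)\tag{1}$$
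for all $R\in\mathcal G$ and all $R$-lattices $E$. Put $d_0=\deg D_0$ and $C=2g+3d_0$.

For a nonzero subquotient $S=W/W'$ of $V$, let $E_S=(E\cap W)/(E\cap W')$. With $\mu=\deg/\operatorname{rank}$, define
$$\mu_R(S)=\frac1\nu\sum_{a=1}^\nu\bigl(\mu(E^a_S)-\mu(E^a)\bigr).$$
Twisting the $E^a$ does not change this number, so it depends only on $R$ and $S$.

The associated degree $\deg_R S=\mu_R(S)\dim S$ is additive and takes values in $\frac1{n\nu}\mathbb Z$. On subspaces it is bounded above and satisfies
$$\deg_R(W+W')+\deg_R(W\cap W')\ge\deg_RW+\deg_RW',$$
because each function $W\mapsto\deg(E^a\cap W)$ has these two properties. By the usual argument [HN], each $S$ has a unique Harder–Narasimhan (HN) filtration for $\mu_R$. Its first slope $\mu_R^+(S)$ is the largest slope of a nonzero subspace of $S$. Its last slope $\mu_R^-(S)$ is the smallest slope of a nonzero quotient. We write $\mu^\pm$ for the corresponding slopes of a vector bundle.

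Let $E,E'$ be $R$-lattices. Twist $E'$ so that $E'_x\subset E_x$ and $E'_x\not\subset\pi E_x$ at every $x$. Then (1) gives $E(-D_0)\subset E'\subset E$. So $0\le\mu(E_S)-\mu(E'_S)\le d_0$ for all $S$, including $S=V$. It follows that $|\mu_R(S)-\mu(E_S)+\mu(E)|\le d_0$, and hence
$$|\mu_R^\pm(S)-\mu^\pm(E_S)+\mu(E)|\le d_0.\tag{2}$$

For a flag $F$ with quotients $V_1,\dots,V_k$, put
$$\gamma_i(R)=\mu_R^-(V_i)-\mu_R^+(V_{i+1}),\qquad 1\le i<k.$$
We say that $F$ is

* *steep* for $R$ if all $\gamma_i(R)>C$;
* *tight* for $R$ if, within each $V_i$, consecutive HN slopes differ by at most $C$.

The *canonical flag* of $R$ consists of $0$, $V$, and those steps of the HN filtration of $V$ at which the slope drops by more than $C$. It is steep and tight.

If $F$ is steep, the HN filtrations of the $V_i$ concatenate to that of $V$. Therefore **the canonical flag refines every steep flag, and it is the only flag that is both steep and tight.**

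### Steep flags

From now on $F$ is a *standard* flag, meaning that $W_i$ is spanned by the first $r_i$ standard basis vectors. Its stabilizer in $GL_n$ is $P=MN$, where $M=\prod_iGL(V_i)$, $N=1+\mathfrak n$, and $\mathfrak n$ is the algebra of strictly block upper triangular matrices. Write $E_i=E_{V_i}$.

**Lemma 5.** *If $F$ is steep for $R$, then*
$$b(R)=b(\operatorname{gr}_FR),\qquad h(R)=\deg(R\cap\mathfrak n)+(1-g)\dim\mathfrak n+h(\operatorname{gr}_FR).$$
*Moreover, $H^0(R)$ preserves $F$, and $N(\mathbb A)\cdot R=N(K)\cdot R$.*

*Proof.* Let $E$ be an $R$-lattice. For $i<j$, steepness and (2) give
$$\mu^-(E_i)-\mu^+(E_j)>2g+d_0.$$
Thus $\operatorname{Hom}(E_i,E_j)=0$ for $i<j$. So every global endomorphism of $E$ preserves $F$, and in particular $H^0(R)$ does.

The same inequality gives $\operatorname{Hom}(E_i,E_j\otimes\omega_X(D_0))=0$. By Serre duality,
$$H^1\bigl(\mathcal Hom(E_j,E_i)(-D_0)\bigr)=0\qquad(i<j).$$
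For $l\ge1$, let $\mathfrak n^l$ be the $l$-th power of $\mathfrak n$. The sheaf $(\mathcal End(E)\cap\mathfrak n^l)(-D_0)$ has a filtration with quotients $\mathcal Hom(E_j,E_i)(-D_0)$ for $j-i\ge l$. By (1) it is a subsheaf of $R\cap\mathfrak n^l$ with torsion quotient. Hence
$$H^1(R\cap\mathfrak n^l)=0.\tag{3}$$

The case $l=1$ gives an exact sequence
$$0\to H^0(R\cap\mathfrak n)\to H^0(R)\to H^0(\operatorname{gr}_FR)\to0.$$
The kernel is a nilpotent ideal, which proves the formula for $b$. Riemann–Roch and (3) prove the formula for $h$.

Finally, let $u\in1+\mathfrak n^l_{\mathbb A}$. By (3) we can write $u=1+y+y'$ with $y\in\mathfrak n^l$ and $y'\in\prod_x(R\cap\mathfrak n^l)_x$. Then
$$(1+y)^{-1}u(1+y')^{-1}\in1+\mathfrak n^{l+1}_{\mathbb A}.$$
Iterating, every $u\in N(\mathbb A)$ factors as $u_0u_1$ with $u_0\in N(K)$ and $u_1\in\prod_xR_x^\times$. Thus $u\cdot R=u_0\cdot R$. ∎

### The cones

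For $1\le i<k$, let $z_i$ be the central element of $M(\mathbb A)$ acting by $\varpi$ on $V_1,\dots,V_i$ and by $1$ on the other $V_j$. For $m\in\mathbb Z^{k-1}$ put $z^m=\prod_i z_i^{m_i}$.

The $(a\cdot R)$-lattices are the $aE$, where $E$ is an $R$-lattice. This gives two rules, valid for every $R\in\mathcal G$.

**(I)** Conjugation by $M(K)N(\mathbb A)$ preserves tightness, the numbers $\gamma_i$, the isomorphism class of $\operatorname{gr}_FR$, and $\deg(R\cap\mathfrak n)$.

This is clear for $M(K)$. An element of $N(\mathbb A)$ changes neither the $E_i$, nor $\deg E$, nor $\operatorname{gr}_FR$, and it acts on $\mathfrak n_{\mathbb A}$ with determinant $1$.

**(II)** Conjugation by $z_i$ preserves tightness and $\operatorname{gr}_FR$. It raises $\gamma_i$ by $1$, fixes the other $\gamma_j$, and raises $\deg(R\cap\mathfrak n)$ by $r_i(n-r_i)$.

Indeed, all slopes within $V_j$ change by $1-r_i/n$ if $j\le i$, and by $-r_i/n$ otherwise. Also, $z_i$ acts on $\mathfrak n_{\mathbb A}$ with determinant $\varpi^{r_i(n-r_i)}$.

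**Proposition 6.** *The set of classes in $\mathcal G$ is a finite disjoint union of "cones". Each cone is attached to an order $R_0\in\mathcal G$ and a standard flag $F$ of some length $k$. It consists of the pairwise distinct classes of the orders*
$$z^m\cdot R_0,\qquad m\in\mathbb Z_{\ge0}^{k-1}.$$
*These orders have canonical flag $F$, and*
$$b(z^m\cdot R_0)=b(\operatorname{gr}_FR_0),\qquad h(z^m\cdot R_0)=h(R_0)+\sum_i m_i\,r_i(n-r_i).$$

We call $k-1$ the *dimension* of the cone.

*Proof.* The canonical flag is equivariant for $GL_n(K)$. So each class determines a unique standard flag $F$, and its members with canonical flag $F$ form one $P(K)$-orbit. There are finitely many standard flags. Fix one, $F$.

Let $Y$ be the set of $M(K)N(\mathbb A)$-orbits of orders in $\mathcal G$ for which $F$ is tight. By (I) and the last assertion of Lemma 5, the classes that determine $F$ correspond bijectively to the points of $Y$ with all $\gamma_i>C$.

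The $z_i$ normalize $M(K)N(\mathbb A)$, so $\mathbb Z^{k-1}$ acts on $Y$. By (II) the action is free, and the points of a given orbit with all $\gamma_i>C$ form a translate of $\mathbb Z_{\ge0}^{k-1}$. The formulas for $b$ and $h$ follow from (II) and Lemma 5.

It remains to show that there are finitely many orbits. Let $F$ be tight for $R$, and let $E$ be an $R$-lattice. After applying some $z^m$ and twisting $E$, we may assume $0\le\deg E_i<\dim V_i$ for all $i$. Tightness and (2) give
$$\mu^+(E_i)-\mu^-(E_i)\le nC+2d_0.$$
So the $E_i$ lie in finitely many isomorphism classes. After applying an element of $M(K)$, each $E_i$ belongs to a fixed finite list of lattices in $V_i$.

The filtration of $E_x$ induced by $F$ splits at every $x$. So, after applying an element of $N(\mathbb A)$, we have $E=\bigoplus_iE_i$. For each such $E$, only finitely many orders satisfy (1). ∎

## 4. Proof of Theorem A

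### Part 1

Sum $t^{h(R)}$ over the cones on which $b\le s$. By Proposition 6, each cone contributes one term of the stated form. A cone of dimension $d$ contributes
$$\frac{T^d}{d!\,\prod_i r_i(n-r_i)}+O(T^{d-1})$$
to $N_s(T)$. This proves part 1, with $\kappa$ the largest dimension of such a cone.

We can describe $\kappa$ without reference to slopes:
$$\kappa=\max\{k-1:\ b(\operatorname{gr}_FR)\le s\text{ for some }R\in\mathcal G\text{ and standard }F\text{ of length }k\}.\tag{4}$$
Moreover, $N_s$ vanishes identically exactly when there is no such pair $(R,F)$.

Indeed, each cone with $b\le s$ supplies such a pair. Conversely, let $(R,F)$ be such a pair. By (II), $F$ is steep for $R'=z^m\cdot R$ when all $m_i$ are large. Lemma 5 then gives $b(R')\le s$. The canonical flag of $R'$ refines $F$, so the class of $R'$ lies in a cone of dimension at least $k-1$.

### Counting central idempotents

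Let $\widetilde F$ be the standard complete flag. For $R\in\mathcal G$ put $\Pi_x=\Pi(R_x,\widetilde F)$. Then $\rho(\Pi_x)\le\delta(R_x)$, so almost all $\Pi_x$ consist of singletons.

For a standard flag $F$ of length $k$, let $\Sigma$ be the partition of $[n]$ into the intervals $(r_{i-1},r_i]$. Thus $\rho(\Sigma)=n-k$.

The idempotent $\varepsilon_I$ is a global section of $\operatorname{gr}_FR$ exactly when it lies in every completion. By Lemma 3, this happens exactly when $\widetilde I$ is a union of parts of
$$\Omega=\Sigma\vee\bigvee_x\Pi_x.$$
Consequently
$$b(\operatorname{gr}_FR)\ge|\Omega|,\tag{5}$$
with equality if every idempotent of $H^0(\operatorname{gr}_FR)$ has the form $\varepsilon_I$.

### Part 2

By Lemma 4, $\rho(\Omega)\le n-k+\delta$, so $|\Omega|\ge k-\delta$. If $b(\operatorname{gr}_FR)\le s$, then (5) gives $k\le s+\delta$. Also $k\le n$. Now (4) proves part 2.

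### Part 3

We need the following well-known fact.

**Lemma 7.** *If $g\ge1$, then $X$ has an indecomposable vector bundle of every rank $r\ge1$.*

*Proof.* Assume $r\ge2$. Let $\alpha\in\mathbb A$ represent a nonzero class in $H^1(\mathcal O_X)$, and let $J$ be the nilpotent Jordan block of size $r$. Put $E=(1+\alpha J)\mathcal O_X^r$.

The matrix $J$ acts on $E$, and the filtration $E\cap\ker J^i$ has quotients $\mathcal O_X$. The bundle $E\cap\ker J^2$ is a non-split extension of $\mathcal O_X$ by itself, so its space of sections has dimension one. Thus the nilpotent operator $J$ on $H^0(E)$ satisfies $\ker J^2=\ker J$, and $\dim H^0(E)=1$.

Every nonzero direct summand of $E$ has a nonzero section. Indeed, the first step of the filtration with nonzero projection to the summand induces a nonzero map from $\mathcal O_X$. Hence $E$ is indecomposable. ∎

Put $d=\min(n-1,s-1+\delta)$. Let $F$ be the standard flag of length $d+1$ whose quotients have dimensions $n-d,1,\dots,1$. Then $\rho(\Sigma)=n-1-d$.

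At each of the finitely many points with $\delta(R_x)>0$, choose a complete local flag that attains the defect. By Lemma 2, we may replace its partition by any permuted copy. Applying Lemma 4 at these points in turn, we choose the local flags so that the join of their partitions with $\Sigma$ has
$$\rho=\min(n-1,\ n-1-d+\delta).$$
Conjugate $R$ by an adelic matrix that carries each chosen local flag to $\widetilde F$. For the resulting order, still called $R$, we have
$$|\Omega|=\max(1,\ d+1-\delta)\le s.$$

Let $E$ be an $R$-lattice. The bundles $E_2,\dots,E_{d+1}$ have rank one. If $\delta\ge n-s$, then $d=n-1$ and $E_1$ has rank one too.

Otherwise $g\ge1$ by hypothesis. The group $GL(V_1)(\mathbb A)\subset M(\mathbb A)$ acts transitively on the lattices in $V_1$. By Lemma 7, we may apply one of its elements to $R$ and $E$ so that $E_1$ becomes indecomposable. This conjugates $\operatorname{gr}_FR$ by an element of $M(\mathbb A)$. It does not change which of the central idempotents $\varepsilon_I$ are global sections, so it does not change $\Omega$.

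In both cases $\operatorname{gr}_FR\subset\prod_i\mathcal End(E_i)$ with every $E_i$ indecomposable. Hence every global idempotent of $\operatorname{gr}_FR$ has the form $\varepsilon_I$. Equality holds in (5), so $b(\operatorname{gr}_FR)\le s$. By (4), $N_s$ does not vanish identically and $\kappa\ge d$. Together with part 2, this proves Theorem A. ∎

## 5. Proofs of Theorems B and C

### Proof of Theorem B

By Lemma 1, condition (1) says that $\delta=0$.

**(1)⇔(3).** Theorem A gives $N_n(T)\sim cT^{n-1}$ with $c>0$. If $\delta=0$, then $N_{n-1}(T)=O(T^{n-2})$. If $\delta\ge1$, then A(3) applies with $s=n-1$ on every curve, and $N_{n-1}(T)\sim c'T^{n-1}$ with $c'>0$.

**(1)⇔(4).** If $\delta=0$, then $N_1$ is bounded on every curve, by A(2). If $\delta\ge1$, and $g\ge1$ or $n=2$, then A(3) applies with $s=1$ and gives $\kappa\ge1$.

**(1)⇒(2).** Every block $eRe$ is indecomposable. It is also hereditary, by Lemma 1(b). Indeed, if an idempotent $f\in R_x$ has image $W\subset eV_x$, then $fe=efe$ is an idempotent of $eR_xe$ with image $W$.

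The inclusions (1) of §3 give
$$\mathcal End(eE)(-D_0)\subset eRe\subset\mathcal End(eE).\tag{6}$$
So the blocks belong to finitely many genera in the algebras $M_r(K)$ with $r\le n$. Each of these genera is hereditary, and has finitely many indecomposable classes by A(2).

**(2)⇒(1).** Suppose $\delta\ge1$. Choose $R\in\mathcal G$ so that, at some $x$, the partition $\Pi(R_x,\widetilde F)$ has a part with at least two elements. Then $b(\operatorname{gr}_{\widetilde F}R)<n$.

Fix an $R$-lattice $E$. Put $z=z_1\cdots z_{n-1}$, $R'=z^m\cdot R$ and $E'=z^mE$, where $m$ is a large integer. By Lemma 5, $H^0(R')$ is upper triangular and $b(R')<n$. So $H^0(R')$ has a primitive idempotent $e$ whose diagonal is $\varepsilon_I$ with $|I|\ge2$.

Let $i=\min I$ and $j=\max I$. The line bundle $E'_i$ is a subbundle of $eE'$, and $E'_j$ is a quotient of $eE'$. By (6), the block $eR'e$ contains the line bundle $\mathcal Hom(E'_j,E'_i)(-D_0)$, whose degree is
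$$m(j-i)+\deg E_i-\deg E_j-d_0.$$
Hence $h(eR'e)\to\infty$ as $m\to\infty$. So there are infinitely many pairwise non-isomorphic blocks. ∎

### Proof of Theorem C

**Necessity.** Suppose that all orders in $\mathcal G$ are split. Then $\mathcal G$ is hereditary by Theorem B. Every lattice in $V$ is stable under some order of $\mathcal G$, so Lemma 7 forces $g=0$. Thus $X\cong\mathbb P^1$.

Let $D$ be the reduced divisor of points at which the orders of $\mathcal G$ are not maximal. By the proof of Lemma 1, we can choose $R\in\mathcal G$ containing all diagonal idempotents, with $m_{12}+m_{21}=1$ at each point of $D$. For $e=\operatorname{diag}(1,1,0,\dots,0)$, the order $eRe$ is an Eichler order of level $D$.

Suppose $D$ is not a sum of at most two rational points. By (S), which is [A, Theorem 1.2], there is $a\in GL_2(\mathbb A)$ such that $a\cdot(eRe)$ is not split. Then $e$ is a primitive global idempotent of rank two in $\operatorname{diag}(a,1,\dots,1)\cdot R$. This order is not split, a contradiction.

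**Sufficiency.** Each $R\in\mathcal G$ is the stabilizer of a lattice $E$ together with flags in the fibres of $E$ at two rational points. Refining the flags shrinks $R$, so we may assume they are complete.

By Grothendieck's theorem, $E=\bigoplus_dU_d\otimes\mathcal O(d)$ for some $\mathbb F_q$-spaces $U_d$. This grades both fibres. Sections of $\mathcal O(l)$, for $l\ge1$, take arbitrary values at two rational points. So every pair of block unipotent transformations of the two fibres, with off-diagonal blocks raising $d$, comes from an automorphism of $E$.

By the Bruhat decomposition, such a transformation carries any given complete flag to a flag of graded subspaces. We may therefore assume that both flags are graded. For each $d$, choose a basis of $U_d$ adapted to the two induced flags. These bases decompose $E$ into $n$ line bundles. The corresponding projections preserve both flags, so they lie in $H^0(R)$. ∎

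## 6. Simultaneous diagonalization and sharpness

Let $R=\bigcap_a\mathcal End(E^a)$. The local order $R_x$ is hereditary exactly when the lattices $\pi^jE^a_x$ are totally ordered by inclusion. For two lattices, this means that the exponents of their relative elementary divisors differ by at most one. By Theorem B, the simultaneously diagonalizable classes have density one in the genus exactly when this condition holds at every point.

The following family contains the Eichler orders, which are the case $n=2$.

**Proposition 8.** *Let $D=\sum m_xx$, with $m_x\ge1$ on the support of $D$. Let $\mathcal G_D$ be the genus of $\mathcal End(E)\cap\mathcal End(E')$, where $E'\subset E$ have rank $n$ and $E/E'\cong\mathcal O_D$. Then*
$$\delta(\mathcal G_D)=\sum_{x\in D}\bigl(\min(m_x,n)-1\bigr).$$
*If $g\ge1$, then $N_1(T)\sim cT^\kappa$ with $c>0$ and*
$$\kappa=\min\Bigl(n-1,\ \sum_{x\in D}(m_x-1)\Bigr).$$

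*Proof.* Work at one point $x$ of $D$. Put $L=E_x$, $m=m_x$ and $r=\min(m,n)$. Let $\varphi:L\to O/\pi^m$ be a surjection with kernel $E'_x$. Then
$$R_x=\{y\in\operatorname{End}(L):\ \varphi y\in O\varphi\}.$$

Given a complete flag $F$, choose an adapted basis $v_1,\dots,v_n$ of $L$. The ideals $\varphi(L\cap W_i)$ increase strictly for at least one and at most $r$ indices $i$. At any other index, we can modify $v_i$ by an element of $L\cap W_{i-1}$ so that $\varphi(v_i)=0$. The $i$-th coordinate projection then lies in $R_x$. Hence $|\Pi(R_x,F)|\ge n-r+1$, and $\delta(R_x)\le r-1$.

Conversely, $GL(L)$ acts transitively on the surjections $L\to O/\pi^m$. So $L$ has a basis with $\varphi(v_i)=\pi^{r-i}$ for $i\le r$ and $\varphi(v_i)=0$ for $i>r$. Let $y\in R_x$ be upper triangular in this basis, with $\varphi y=\lambda\varphi$. Evaluating at $v_i$ modulo $\pi^{r-i+1}$ gives $y_{ii}\equiv\lambda\pmod\pi$ for all $i\le r$. Thus $1,\dots,r$ lie in one part of the partition for this flag, and $\delta(R_x)\ge r-1$.

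The last assertion follows from Theorem A(3). ∎

So on every curve of positive genus, each exponent $0,\dots,n-1$ already occurs for pairs of bundles.

**Example 9.** Let $X=\mathbb P^1$, $n\ge3$ and $D=2x$, where $x\ne\infty$ is rational. The genus $\mathcal G_D$ has $\delta=1$, so it is not hereditary. Nevertheless it has no indecomposable class.

To see this, note that an order $R\in\mathcal G_D$ is given by a lattice $E$ and a surjection $\varphi:E\to\mathcal O_{2x}$. Write $E=\bigoplus_i\mathcal O(a_i\infty)v_i$ with $a_1\ge\dots\ge a_n$. The space $\mathcal O_{2x}$ has dimension two over $\mathbb F_q$. So for some $j$ there are $c_i\in\mathbb F_q$ with
$$\varphi(v_j)=\sum_{i<j}c_i\varphi(v_i).$$
Replace $v_j$ by $v_j-\sum_{i<j}c_iv_i$. The new basis still splits $E$, and now $\varphi(v_j)=0$. The $j$-th coordinate projection is then a nontrivial idempotent of $H^0(R)$.

Thus A(3) and the implication B(4)⇒B(1) fail on $\mathbb P^1$ without their extra hypotheses. Conditions B(2) and B(3) are the forms of the criterion that hold on every curve and in every rank.

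## References

[A] L. Arenas-Carmona, *Simultaneous diagonalization of vector bundles*, arXiv preprint, October 2016.

[AB] L. Arenas-Carmona and C. Bravo, *On genera containing non-split Eichler orders over function fields*, arXiv:1905.08244.

[ABS] L. Arenas-Carmona, C. Bravo and I. Saavedra, *A quotient of the Bruhat–Tits building classifying maximal matrix orders over curves*, arXiv:2610.15147.

[B] C. Bravo, *Quotients of the Bruhat–Tits tree by function field analogs of the Hecke congruence subgroups*, arXiv:2205.07328.

[DGT] G. Dobrovolska, V. Ginzburg and R. Travkin, *Moduli spaces, indecomposable objects and potentials over a finite field*, arXiv:1612.01733.

[G] D. Grayson, *Finite generation of K-groups of a curve over a finite field (after Daniel Quillen)*, in Lecture Notes in Math. 966, Springer, 1982.

[H] G. Harder, *Minkowskische Reduktionstheorie über Funktionenkörpern*, Invent. Math. 7 (1969), 33–54.

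[HN] G. Harder and M. S. Narasimhan, *On the cohomology groups of moduli spaces of vector bundles on curves*, Math. Ann. 212 (1975), 215–248.

[JY] K. Jakob and Z. Yun, *Counting absolutely indecomposable G-bundles*, arXiv:2412.19116.

[KZ] R. Kashyap and V. Zveryk, *Graphs of Hecke operators in mixed ramification*, arXiv:2605.13824.

[R] I. Reiner, *Maximal Orders*, Academic Press, 1975.

[S] O. Schiffmann, *Indecomposable vector bundles and stable Higgs bundles over smooth projective curves*, Ann. of Math. 183 (2016), 297–362; arXiv:1406.3839.
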